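\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\htt}{ht}

\begin{document}

\title[A short proof of the character expansion]{A short proof of the character expansion of Kac--Moody correction factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Liu and Oliver expanded the correction factor of a Kac--Moody root system in irreducible characters, and proved that the coefficients are polynomials when the Weyl group is a universal Coxeter group. We give short proofs of both theorems. The expansion is obtained without the Weyl--Kac formula. Polynomiality is read off from an explicit formula for the correction factor, found by summing a two-term identity over the edges of the Cayley tree. We also extend this formula to arbitrary Kac--Moody root systems.
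\end{abstract}

\maketitle

\section{Introduction}

The lengths of the elements of a finitely generated Coxeter group $W$ are recorded by the Poincar\'e series
\[ \chi(q):=\sum_{w\in W}q^{\ell(w)}. \]
If $W$ is the Weyl group of a Kac--Moody algebra $\mathfrak g$, with positive roots $\Phi^+$ and root multiplicities $m(\alpha)$, one may also form the sum
\begin{equation}\label{eq.M}
\M(q):=\sum_{w\in W}\prod_{\alpha\in\Phi^+}\left(\frac{1-qe^{-w\alpha}}{1-e^{-w\alpha}}\right)^{m(\alpha)}.
\end{equation}
For finite root systems, an identity of I.G. Macdonald \cite{M72} states that
\begin{equation}\label{eq.Mac}
\M(q)=\chi(q).
\end{equation}
For infinite root systems the two sides differ, and the ratio $\M(q)/\chi(q)$ is called the \emph{correction factor}. Its value in affine type was found by Macdonald \cite{M03}, using I. Cherednik's proof of the constant term conjecture \cite{Ch95}. Up to normalization, it enters the Gindikin--Karpelevich formula and the formula for the spherical function on $p$-adic Kac--Moody groups \cite{BFK,BKP,BPGR}.

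Write $P^+$ for the set of dominant integral weights, $L(\lambda)$ for the irreducible module of highest weight $\lambda$, and $Q^-_{\rm im}$ for the cone of sums of negative imaginary roots. The purpose of this paper is to give simple proofs of the two main results of Lee--Liu--Oliver \cite{LLO}.

\begin{theorem}\label{thm.exp}
For every Kac--Moody algebra $\mathfrak g$, the correction factor has an expansion
\[
\M(q)/\chi(q)=\sum_{\lambda\in P^+\cap Q^-_{\rm im}}d_\lambda\,\ch L(\lambda),\qquad d_\lambda\in\Z[[q]].
\]
\end{theorem}

\begin{theorem}\label{thm.poly}
If $W$ is a universal Coxeter group, then every $d_\lambda$ lies in $\Z[q]$.
\end{theorem}

In \cite{LLO}, Theorem \ref{thm.exp} is proved by means of good products, stabilizers for the shifted action of $W$, and the Weyl--Kac formula. Theorem \ref{thm.poly} is proved there through bijections between partitions into roots, followed by an evaluation at $q=-1$.

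Two earlier papers lead to polynomiality by another route, and in greater generality. For symmetrizable $\mathfrak g$, the correction factor is the Hall--Littlewood function $P_0$ of S. Viswanath \cite{Vis}. He expanded these functions in characters, and used an orthogonality relation and the Weyl--Kac formula to identify the entries of the inverse transition matrix with Lusztig's $q$-analogues of weight multiplicity. Polynomiality follows on inverting this matrix. For arbitrary $\mathfrak g$, Muthiah--Pusk\'as--Whitehead \cite[Section 3]{MPW} proved that a variant of the correction factor is $W$-invariant, hence supported on the imaginary cone. They then characterized it as the inverse, relative to that cone, of a certain product over real roots. This shows that its monomial coefficients are polynomials. Both arguments reach the correction factor indirectly, as the solution of an infinite system of equations.

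We instead carry out the division by $\chi(q)$. Let $\Delta^w$ be the summand of \eqref{eq.M} indexed by $w$, and let $\Delta$ be the summand indexed by the identity. In a universal Coxeter group, each $v\neq1$ has a parent $v'$, obtained by deleting the last letter of its reduced word, and $\Delta^v$ differs from $\Delta^{v'}$ only in the factor attached to one root $\beta_v$. Adding up the differences $\Delta^v-q\Delta^{v'}$ gives
\begin{equation}\label{eq.tree}
\frac{\M(q)}{\chi(q)}=\Delta-(1-q)\sum_{v\neq1}\frac{e^{-\beta_v}}{1-qe^{-\beta_v}}\,\Delta^{v'}.
\end{equation}
The roots $\beta_v$ are distinct, so every coefficient on the right is a finite sum of polynomials. This computation needs no invariance, orthogonality relation, imaginary cone or inversion. To pass from monomials to characters, we check invariance under one simple reflection at a time and then subtract characters in order of height. That step proves Theorem \ref{thm.exp}, and it uses neither the character formula nor the denominator identity. Symmetrizability is therefore never required.

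Formula \eqref{eq.tree} has an analogue for every Weyl group (Theorem \ref{thm.general}), which gives

\begin{theorem}\label{thm.all}
For every Kac--Moody algebra $\mathfrak g$, every $d_\lambda$ lies in $\Z[q]$.
\end{theorem}

This statement is posed as a question in \cite{LLO}. We do not claim it as new, since it also follows from \cite[Section 3]{MPW} and Proposition \ref{prop.exp} below, and from \cite{Vis} in the symmetrizable case. To our knowledge, the two explicit formulas and the proofs of polynomiality based on them are new.

The paper is arranged as follows. Section \ref{sec.exist} fixes notation and proves Theorem \ref{thm.exp}. Section \ref{sec.tree} proves \eqref{eq.tree} and Theorem \ref{thm.poly}. Section \ref{sec.general}, on which those proofs do not depend, treats arbitrary Weyl groups. In the Appendix we recompute two coefficients for a rank $2$ hyperbolic algebra.

\section{Existence of the expansion}\label{sec.exist}

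Our notation follows \cite{Kac}. Let $\mathfrak g$ be the Kac--Moody algebra of an arbitrary generalized Cartan matrix indexed by $I=\{1,\dots,n\}$, with simple roots $\alpha_i$, simple coroots $\alpha_i^\vee$ and simple reflections $s_i$. Let $Q$ be the root lattice, $Q^+=\sum_i\Z_{\geq0}\alpha_i$ and $Q^-=-Q^+$. We write $\mu\geq\lambda$ if $\mu-\lambda\in Q^+$, and $\htt(\sum_i k_i\alpha_i)=\sum_i k_i$. For $w\in W$, put
\[ \Phi_w:=\{\alpha\in\Phi^+ : w^{-1}\alpha<0\}. \]
We use the following textbook facts.

\begin{enumerate}
\item[(K1)] The group $W$ preserves root multiplicities, $m(\alpha_i)=1$, and $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$ \cite[\S3.7]{Kac}.
\item[(K2)] We have $\ell(ws_i)>\ell(w)$ if and only if $w\alpha_i>0$, and then $\Phi_{ws_i}=\Phi_w\sqcup\{w\alpha_i\}$. Thus $\Phi_w$ consists of $\ell(w)$ real roots. The reflection $ws_iw^{-1}$ depends only on the root $w\alpha_i$ \cite[\S3.11, \S5.1]{Kac}.
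\item[(K3)] For $\lambda\in P^+$, the character $\ch L(\lambda)$ is $W$-invariant, and equals $e^\lambda$ plus an integral combination of the $e^\mu$ with $\mu<\lambda$ \cite[\S10.1]{Kac}.
\item[(K4)] A nonzero $\beta\in Q^+$ with connected support, such that $\beta(\alpha_i^\vee)\leq0$ for all $i$, is an imaginary root \cite[Lemma 5.3]{Kac}.
\end{enumerate}

We work in the power series ring $\A:=\Z[[q,e^{-\alpha_1},\dots,e^{-\alpha_n}]]$. Its elements are the sums $\sum_{\lambda\in Q^-}a_\lambda e^\lambda$ with coefficients $a_\lambda\in\Z[[q]]$. We regard them as formal sums indexed by $Q$, on which $W$ acts by $e^\lambda\mapsto e^{w\lambda}$. For $w\in W$ and $\alpha\in\Phi^+$, define
\[
c_w(\alpha):=\begin{cases}\dfrac{1-qe^{-\alpha}}{1-e^{-\alpha}},&\alpha\notin\Phi_w,\\[3mm]
\dfrac{q-e^{-\alpha}}{1-e^{-\alpha}},&\alpha\in\Phi_w,\end{cases}
\qquad\quad
\Delta^w:=\prod_{\alpha\in\Phi^+}c_w(\alpha)^{m(\alpha)}.
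\]
Since $\frac{1-qe^{\alpha}}{1-e^{\alpha}}=\frac{q-e^{-\alpha}}{1-e^{-\alpha}}$, this is the summand of \eqref{eq.M} expanded in $\A$, exactly as in \cite{LLO,MPW}. Its coefficients lie in $\Z[q]$, and the coefficient of $e^0$ is $q^{\ell(w)}$. The $\ell(w)$ factors indexed by $\Phi_w$ belong to the ideal $(q,e^{-\alpha_1},\dots,e^{-\alpha_n})$. Hence
\[ \M=\M(q)=\sum_{w\in W}\Delta^w \]
converges in $\A$, and its coefficient of $e^0$ is the unit $\chi(q)\in\Z[[q]]$.

The next proof pairs $w$ with $s_iw$, as in \cite[\S3.2]{MPW}.

\begin{lemma}\label{lem.inv}
The series $\M$ is $W$-invariant.
\end{lemma}

\begin{proof}
Fix $i$ and put $x=e^{-\alpha_i}$. Write $(1-x)\Delta^w=p_wB_w$, where $p_w$ is $1-qx$ or $q-x$, and $B_w$ is the product of the factors with $\alpha\neq\alpha_i$. By (K1), $s_i$ carries the factors of $B_w$ to those of $B_{s_iw}$, so $s_iB_w=B_{s_iw}$. The root $\alpha_i$ lies in exactly one of $\Phi_w$ and $\Phi_{s_iw}$, so $s_ip_w=-x^{-1}p_{s_iw}$. Summing over $w$, coefficient by coefficient, we get
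\[ (1-x^{-1})\,s_i\M=-x^{-1}(1-x)\M=(1-x^{-1})\M. \]
Thus the coefficients of $g=\M-s_i\M$ are constant along each string $\lambda+\Z\alpha_i$. As $s_i$ preserves each string, $s_ig=g$. But $s_ig=-g$ by the definition of $g$, and so $g=0$.
\end{proof}

We now apply the classical elimination of highest terms (compare \cite[\S9.7]{Kac}).

\begin{proposition}\label{prop.exp}
Let $R$ be $\Z[q]$ or $\Z[[q]]$. A $W$-invariant $f\in\A$ with coefficients in $R$ has a unique expansion
\[ f=\sum_{\lambda\in P^+\cap Q^-}b_\lambda\,\ch L(\lambda) \]
with $b_\lambda\in\Z[[q]]$, and these $b_\lambda$ lie in $R$.
\end{proposition}

\begin{proof}
Write $f=\sum a_\lambda e^\lambda$. By (K3), the two sides have the same coefficient at every $\lambda\in P^+\cap Q^-$ if and only if
\[ b_\lambda=a_\lambda-\sum_{\mu\in P^+,\ \lambda<\mu\leq0}b_\mu\dim L(\mu)_\lambda \]
for all such $\lambda$. The sum is finite, so this recursion has a unique solution, which lies in $R$. The difference $g\in\A$ of the two sides is then $W$-invariant and has no dominant weight in its support. If $g\neq0$, take $\lambda$ of greatest height in its support. Each $s_i\lambda=\lambda-\lambda(\alpha_i^\vee)\alpha_i$ is also in the support, so $\lambda(\alpha_i^\vee)\geq0$ for all $i$. This is a contradiction.
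\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.exp}]
By Lemma \ref{lem.inv}, Proposition \ref{prop.exp} applies to $\M/\chi(q)$. It remains to see that each $\lambda\in P^+\cap Q^-$ lies in $Q^-_{\rm im}$. Split $-\lambda=\beta_1+\dots+\beta_k$ according to the connected components of its support. If $i$ is in the support of $\beta_j$, then $\beta_j(\alpha_i^\vee)=-\lambda(\alpha_i^\vee)\leq0$. Otherwise $\beta_j(\alpha_i^\vee)\leq0$ because the off-diagonal entries of the Cartan matrix are nonpositive. By (K4), each $\beta_j$ is an imaginary root.
\end{proof}

\begin{remark}\label{rem.Mac}
A finite root system has no imaginary roots. In that case Theorem \ref{thm.exp} gives $\M/\chi(q)=d_0=1$, which is \eqref{eq.Mac}.
\end{remark}

\begin{remark}
We will not need the formula for $d_\lambda$ in \cite[Section 3]{LLO}, but it is easily recovered. Put
\[ F_q:=\prod_{\alpha\in\Phi^+}(1-qe^{-\alpha})^{m(\alpha)}=\sum_{\mu}H(\mu;q)e^{-\mu} \]
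and $w\circ\mu:=w(\mu+\rho)-\rho$, where $\rho(\alpha_i^\vee)=1$ for all $i$. The computation in Lemma \ref{lem.inv}, applied to the numerators, gives $F_1\Delta^{s_iw}=-e^{-\alpha_i}s_i(F_1\Delta^w)$. By induction,
\[ F_1\Delta^w=(-1)^{\ell(w)}\sum_\mu H(-\mu;q)e^{w\circ\mu}. \]
Whenever the Weyl--Kac formula applies (see \cite[Theorem 10.4]{Kac} for symmetrizable $\mathfrak g$), the only dominant term of $F_1\ch L(\lambda)$ is $e^\lambda$. Taking the coefficient of $e^\lambda$ in $F_1\M$ then gives
\[ \chi(q)\,d_\lambda=\sum_{w\in W}(-1)^{\ell(w)}H(-w\circ\lambda;q). \]
\end{remark}

\section{A formula for universal Coxeter groups}\label{sec.tree}

In this section $W$ is a universal Coxeter group, that is, the free product of the $n$ groups $\{1,s_i\}$. Each element is then represented by exactly one word with no two consecutive letters equal, and this word is reduced. For $v\neq1$ with last letter $s_i$, put
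\[ v':=vs_i,\qquad \beta_v:=v'\alpha_i\in\Phi^+. \]

\begin{proposition}\label{prop.tree}
Formula \eqref{eq.tree} holds in $\A$.
\end{proposition}

\begin{proof}
By (K2) we have $\Phi_v=\Phi_{v'}\sqcup\{\beta_v\}$. Therefore
\[
\Delta^v-q\Delta^{v'}=\left(\frac{q-e^{-\beta_v}}{1-qe^{-\beta_v}}-q\right)\Delta^{v'}=-(1-q^2)\frac{e^{-\beta_v}}{1-qe^{-\beta_v}}\,\Delta^{v'}.
\]
Sum this over $v\neq1$. The identity element occurs $n$ times as $v'$, and every other element occurs $n-1$ times. So the left side sums to $(\M-\Delta)-q\big((n-1)\M+\Delta\big)$. Dividing by $1+q$, we obtain
\[
\frac{1-(n-1)q}{1+q}\,\M=\Delta-(1-q)\sum_{v\neq1}\frac{e^{-\beta_v}}{1-qe^{-\beta_v}}\,\Delta^{v'}.
\]
Comparing the coefficients of $e^0$ shows that the scalar in front of $\M$ is $1/\chi(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.poly}]
If $v$ has reduced word $s_{i_1}\cdots s_{i_k}$, then the reflection attached to $\beta_v$ has reduced word $s_{i_1}\cdots s_{i_k}\cdots s_{i_1}$, which determines $v$. Hence the roots $\beta_v$ are distinct. The term of \eqref{eq.tree} indexed by $v$ has coefficients in $\Z[q]$, and it involves $e^\lambda$ only if $\beta_v\leq-\lambda$. For a given $\lambda$ this holds for finitely many $v$. Thus $\M/\chi(q)$ has coefficients in $\Z[q]$, and Proposition \ref{prop.exp} with $R=\Z[q]$ finishes the proof.
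\end{proof}

\section{Polynomiality in general}\label{sec.general}

Now let $\mathfrak g$ be arbitrary. The edges of the tree are replaced by the cosets of finite parabolic subgroups. We combine these with signs, as R. Steinberg did in proving that $\chi(q)$ is rational \cite{St}. The summation of $\Delta^w$ over such a coset by means of \eqref{eq.Mac} also appears in the work of Y. Chen \cite{Chen} on analytic continuation.

For $J\subset I$, let $W_J$ be the subgroup generated by the $s_j$ with $j\in J$, let $\chi_J(q)$ be its Poincar\'e series, and let $\Phi_J^+$ be the set of positive roots supported on $J$. For $v\in W$, put $D(v):=\{i\in I: v\alpha_i<0\}$. We recall from \cite[Chapter 2]{BB} that $J\subset D(v)$ if and only if $W_J$ is finite and $v$ is the longest element of $vW_J$. In that case $\Phi_J^+$ is the positive part of a finite root system with Weyl group $W_J$, and $-v\Phi_J^+\subset\Phi_v$.

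For $J\subset D(v)$, let $\Delta^v_J$ be the product obtained from $\Delta^v$ by replacing $c_v(\beta)$ with $q$ for every $\beta\in-v\Phi_J^+$. Define
\[ T_v:=\sum_{J\subset D(v)}(-1)^{|J|}\Delta^v_J. \]
The coefficients of $T_v$ lie in $\Z[q]$.

\begin{theorem}\label{thm.general}
For every Kac--Moody root system, we have
\begin{equation}\label{eq.general}
\M(q)/\chi(q)=\sum_{v\in W}T_v.
\end{equation}
\end{theorem}

\begin{proof}
The sums below converge in $\A$ for the same reason as $\M$. Fix $J$ with $W_J$ finite, and consider a coset of $W_J$ with shortest element $v_0$ and longest element $v$. Put $\Gamma=v_0\Phi_J^+=-v\Phi_J^+\subset\Phi^+$. For $u\in W_J$ we have $\ell(v_0u)=\ell(v_0)+\ell(u)$, so (K2) gives $\Phi_{v_0u}=\Phi_{v_0}\sqcup v_0\Phi_u$. Here $\Phi_{v_0}$ is disjoint from $\Gamma$, and $v_0\Phi_u\subset\Gamma$.

It follows that the factors of $\Delta^{v_0u}$ outside $\Gamma$ do not depend on $u$. The factors indexed by $\Gamma$ form the $u$-th summand of \eqref{eq.M} for the finite root system of $J$, after the substitution $e^{-\alpha}\mapsto e^{-v_0\alpha}$. By Remark \ref{rem.Mac},
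\[ q^{|\Phi_J^+|}\sum_{u\in W_J}\Delta^{v_0u}=\chi_J(q)\,\Delta^v_J. \]
Adding over all cosets, we find
\[ \sum_{v\,:\,J\subset D(v)}\Delta^v_J=\frac{q^{|\Phi_J^+|}}{\chi_J(q)}\,\M. \]
Hence $\sum_vT_v=r(q)\M$ for some $r(q)\in\Z[[q]]$. The coefficient of $e^0$ in $T_v$ is $q^{\ell(v)}\sum_{J\subset D(v)}(-1)^{|J|}$, which is $1$ for $v=1$ and $0$ otherwise. Therefore $r(q)\chi(q)=1$.
\end{proof}

When $W$ is universal, $D(v)$ is a single index for each $v\neq1$, and \eqref{eq.general} becomes \eqref{eq.tree}. The next lemma replaces the distinctness of the roots $\beta_v$. Finiteness statements of a similar kind occur in the theory of low elements \cite{DH}.

\begin{lemma}\label{lem.finite}
For each $\lambda\in Q^-$, the monomial $e^\lambda$ occurs in only finitely many $T_v$.
\end{lemma}

\begin{proof}
Let $i\in D(v)$ and $J\subset D(v)\setminus\{i\}$. To pass from $\Delta^v_J$ to $\Delta^v_{J\cup\{i\}}$, we replace $c_v(\beta)$ with $q$ for the roots $\beta=-v\alpha$, where $\alpha\in\Phi^+_{J\cup\{i\}}$ involves $\alpha_i$. Each such $\beta$ satisfies $\beta\geq-v\alpha_i$, because $-v\alpha_j>0$ for all $j\in D(v)$. Since $c_v(\beta)-q$ is divisible in $\A$ by $e^{-\beta}$, the difference $\Delta^v_J-\Delta^v_{J\cup\{i\}}$ is divisible by $e^{v\alpha_i}$. So is $T_v$, which is a signed sum of these differences. Thus, if $e^\lambda$ occurs in $T_v$, then
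\begin{equation}\label{eq.bound}
\htt(v\alpha_i)\geq\htt(\lambda)\qquad\text{for all }i\in I,
\end{equation}
the inequality being trivial for $i\notin D(v)$.

Suppose that infinitely many $v$ satisfy \eqref{eq.bound}, and choose $v_1,v_2,\dots$ among them with strictly increasing lengths. An integer sequence that is bounded below has a nondecreasing subsequence. Applying this $n$ times (Dickson's lemma), we find $a<b$ with $\htt(v_a\alpha_i)\leq\htt(v_b\alpha_i)$ for all $i$. By linearity, every positive root made negative by $v_b$ is also made negative by $v_a$. Hence $\ell(v_b)\leq\ell(v_a)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.all}]
By Theorem \ref{thm.general} and Lemma \ref{lem.finite}, each coefficient of $\M/\chi(q)$ is a finite sum of polynomials. Apply Proposition \ref{prop.exp} with $R=\Z[q]$.
\end{proof}

\appendix
\section{A rank $2$ example}

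We illustrate \eqref{eq.tree} with the Cartan matrix $\left(\begin{smallmatrix}2&-3\\-3&2\end{smallmatrix}\right)$. Put $x=e^{-\alpha_1}$, $y=e^{-\alpha_2}$ and $u=1-q$, and compute modulo $(x^3,y^3)$. The only real roots that contribute are $\alpha_1$ and $\alpha_2$. The imaginary roots that contribute are $\alpha_1+\alpha_2$, $2\alpha_1+\alpha_2$, $\alpha_1+2\alpha_2$ and $2\alpha_1+2\alpha_2$, all of multiplicity $1$. Thus $\Delta\equiv(1+a)(1+b)G$, where
\[ a=u(x+x^2),\quad b=u(y+y^2),\quad G=1+u(xy+x^2y+xy^2)+2ux^2y^2. \]
In \eqref{eq.tree} only $v=s_1$ and $v=s_2$ survive, and they contribute $-a(1+b)G$ and $-b(1+a)G$. Therefore
\[ \M/\chi(q)\equiv(1-ab)G\equiv1+(u-u^2)(xy+x^2y+xy^2)+(2u-u^2-u^3)x^2y^2. \]
Since $\ch L(-\alpha_1-\alpha_2)\equiv xy(1+x+y+2xy)$, we obtain
\[ d_{-\alpha_1-\alpha_2}=q(1-q),\qquad d_{-2\alpha_1-2\alpha_2}=q(1-q)^2. \]
These values agree with the table in the Appendix of \cite{LLO}.

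\end{document}
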